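\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Addition Theorems in Three Cobordism Theories]{Addition Theorems for Pontrjagin Classes in Three Cobordism Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The addition problem for the Pontrjagin classes $p_{k/2}$ of real vector bundles is solved for all $k$ in each of the cobordism theories $CO^*\to SC^*\to U^*$. In complex cobordism we give a closed formula in the Pontrjagin classes of the summands alone. In self-conjugate cobordism we give an explicit formula with integer coefficients. It involves further characteristic classes of the summands, and these cannot be avoided. In the universal theory $CO^*$ we prove that for no $k\ge1$ is there a formula in characteristic classes of the summands.

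References: 15 items.
\end{abstract}

\maketitle

\section{Introduction}

Buchstaber \cite{Bu1}, \cite{Bu2} used the transfer map of Becker and Gottlieb \cite{BG} to attach characteristic classes $p_{k/2}(\xi)$ to a real vector bundle $\xi$. They are defined in the cobordism theory $CO^*$ of complexified real bundles, and pass to self-conjugate and complex cobordism along the transformations
\[
CO^*\longrightarrow SC^*\longrightarrow U^*.
\]
These classes do not obey the Whitney formula. The addition problem asks for a substitute.

The strongest results known to us are those of Buchstaber and Feldman \cite{BF}. They expressed $p_{k/2}(\xi\oplus\zeta)$ through the index of a vector field, a class which depends on both summands at once. In $U^*$ they separated the summands by means of the formal group. This showed that a formula in characteristic classes of $\xi$ and $\zeta$ exists \cite[Theorem~6.4]{BF}. For $k=1$ they wrote one out with the help of Landweber--Novikov operations \cite[Theorem~6.7]{BF}. In $SC^*$ and $CO^*$ there is no formal group, and there the summands were separated only modulo $2$-primary torsion.

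In the present paper the problem is solved in all three theories, and the answer is different in each.
\begin{itemize}
\item In $U^*$ there is, for every $k$, a closed formula in the Pontrjagin classes of the summands, with no operations (Theorem~\ref{thU}).
\item In $SC^*$ there is, for every $k$, an explicit formula in characteristic classes of the summands (Theorem~\ref{thSC}). Pontrjagin classes and operations do not suffice, already for $k=1$ (Theorem~\ref{thSCneg}).
\item In $CO^*$ there is no formula in characteristic classes of the summands for any $k\ge1$ (Theorem~\ref{thCO}). Nevertheless the Pontrjagin classes of the summands determine those of the sum (Theorem~\ref{thdet}).
\end{itemize}

The paper is arranged as follows. In \S\,2 we recall the definitions and the localization formula of \cite{BF}. In \S\,3 we express the Pontrjagin classes in $U^*$ through Chern classes. The argument is of Lefschetz type, in the spirit of \cite{Do}, and leads to sums of the kind studied by Nakagawa and Naruse \cite{NN} as universal Hall--Littlewood functions.

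In \S\,4 we compute the index in any symplectically oriented theory by dividing one power series by another. For a line bundle the series we use is due to Buchstaber (see \cite{Ba}), and on the circle its coefficients give Ray's elements \cite{Ra}. In \S\,5 this calculation is applied to $SC^*$.

In \S\,6 we prove two relations for classes in the $CO$-cobordism of products of real projective spaces. The first is akin to Floyd's relations among characteristic numbers \cite{Fl}. It rests on invariance under changes of coordinate which preserve $y\bar y$. This principle goes back to \cite{Bu1}, and also appears in work of Hu, Kriz, Riley and Somberg on the coefficient rings of $SC^*$ and $CO^*$. The second relation comes from the Steenrod algebra. In \S\,7 we show that together they exclude an addition formula in $CO^*$.

\section{Pontrjagin Classes and the Localization Formula}

Bases of bundles are finite cell complexes unless the contrary is stated. We write $\C\xi=\C\otimes\xi$. The theory $CO^*$ is represented by the Thom spaces $T(\C\xi_n)$, where $\xi_n$ is the universal bundle over $BO(n)$. Thus $\C\xi$ has a Thom class and an Euler class $\chi(\C\xi)$ in $CO^*$. There are multiplicative transformations $CO^*\to SC^*\to U^*$ and $Sp^*\to SC^*$, where $Sp^*$ is symplectic cobordism \cite{Bu1}. We use one symbol for a class and its images.

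Let $\xi(k)$ be the tautological bundle over the Grassmann bundle $RG_k(\xi)$, and $\xi(k)^\perp$ its complement in $\xi$. Let $\tau_k^*$ be the transfer of $RG_k(\xi)\to X$.

\begin{definition}[\cite{Bu1}, \cite{BF}]
The \emph{Pontrjagin classes} of $\xi$ are
\[
p_{k/2}(\xi)=\tau_k^*\chi(\C\xi(k))\in CO^{2k}(X).
\]
In particular $p_0=1$, and $p_{k/2}(\xi)=0$ for $k>\dim\xi$.
\end{definition}

For a real bundle $W$ over $X$, the fibrewise map $-1\colon W\to W$ defines a unit $\gamma(W)$ in the stable cohomotopy ring $\pi_S^0(X^+)$, and hence in every multiplicative theory. The automorphism $(-1,1)$ of $W\oplus W'$ multiplies any Thom class by $\gamma(W)$. We have
\[
\gamma(W\oplus W')=\gamma(W)\gamma(W'),\qquad \gamma(W)^2=1 .
\]

\begin{theorem}[{\cite[Theorem~6.1]{BF}}]
For real bundles $\xi$ over $X$ and $\zeta$ over $Y$,
\begin{equation}\label{loc}
p_{k/2}(\xi\times\zeta)=\sum_{i+j=k}(\tau_i\times\tau_j)^*
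\Bigl(\gamma\bigl(\xi(i)^\perp\otimes\zeta(j)\bigr)\,\chi(\C\xi(i))\,\chi(\C\zeta(j))\Bigr).
\end{equation}
\end{theorem}

If $\dim\xi=k$ and $\dim\zeta=1$, then \eqref{loc} with the summands interchanged gives
\begin{equation}\label{special}
p_{k/2}(\xi\times\zeta)=p_{(k-1)/2}(\xi)\,\chi(\C\zeta)+\gamma(\xi\otimes\zeta)\,\chi(\C\xi).
\end{equation}

Let $F(x,y)=x+y+\sum\alpha_{ij}x^iy^j$ be the formal group of $U^*$, with coefficient ring $\Omega_U$. Let $\bar y$ be its inverse, and write $[2](y)=F(y,y)=y\,a(y)$. By \cite[Corollary~5.6]{BF}, for a real line bundle $L$ we have in $U^*$
\begin{equation}\label{gammaU}
\gamma(L)=1-a\bigl(c_1(\C L)\bigr).
\end{equation}

\begin{definition}
A class in $h^*(X\times Y)$ is \emph{decomposable} if it is a finite sum of products $a\times b$ with $a\in h^*(X)$ and $b\in h^*(Y)$.
\end{definition}

The characteristic classes of $\xi$, and the results of all operations applied to them, lie in $h^*(X)$. So any formula which writes $p_{k/2}(\xi\oplus\zeta)$ as a series in such classes of $\xi$ and of $\zeta$ makes $p_{k/2}(\xi\times\zeta)$ decomposable.

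\section{The Addition Theorem in Complex Cobordism}

For variables $x_1,\dots,x_n$ put
\begin{equation}\label{M}
M_k=\sum_{|I|=k}\ \prod_{i\in I}x_i\prod_{i\in I,\ j\notin I}\frac{F(x_i,x_j)}{F(x_i,\bar x_j)},
\end{equation}
where $I$ runs over subsets of $\{1,\dots,n\}$. Since $F(x_i,\bar x_j)$ is $x_i-x_j$ times a unit, $M_k$ is a symmetric power series. Setting $x_n=0$ gives the same series in $n-1$ variables. Hence $M_k$ is a series $M_k(c_1,c_2,\dots)$ over $\Omega_U$ in the elementary symmetric functions $c_i$.

Modulo $\Omega_U^{<0}$ the group $F$ is additive. Then \eqref{M} is a symmetric form of degree $k$ which has degree at most one in each variable. It is therefore a multiple of $c_k$, and the case $n=k$ shows that it equals $c_k$. Thus $M_k$ is $c_k$ plus terms of higher degree in the $x_i$. Consequently the substitution $c_k\mapsto M_k$ has an inverse $c_k\mapsto N_k$, which is computed degree by degree. Put $N_0=1$.

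Let $V=\C\xi$, and let $\pi\colon G\to X$ be the bundle of complex $k$-planes in $V$. Denote by $S$ the tautological bundle, by $Q$ the quotient $V/S$, and by $\iota$ the inclusion of $R=RG_k(\xi)$ in $G$.

\begin{lemma}\label{lef}
For $b\in U^*(G)$ we have $\tau_k^*\iota^*b=\pi_!\bigl(b\cdot\chi(\bar S\otimes\bar Q)\bigr)$, where $\pi_!$ is the Gysin map.
\end{lemma}

\begin{proof}
Conjugation in $V$ identifies $\bar S$ with a subbundle of $V$ and $\bar Q$ with $V/\bar S$. The composition $S\to V\to V/\bar S$ is a section $\sigma$ of $E=\bar S\otimes\bar Q$, and it vanishes exactly on $R$.

Let $T_G$ and $T$ be the bundles of tangents along the fibres of $G$ and $R$. Over $R$ we have $E=T_G=T\oplus iT$ as complex bundles, and the normal bundle of $R$ is $iT$. If $S$ is the graph of a linear map $\varphi$ over a real plane, then $\sigma(S)=\varphi-\bar\varphi$. So the normal derivative of $\sigma$ is twice the inclusion $iT\subset E$.

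The right side of the lemma is the pull-back of the product of $b$ and the Thom class of $E-T_G$ under the maps of Thom spectra
\[
X^+\longrightarrow G^{-T_G}\longrightarrow G^{E-T_G}.
\]
The first is the Pontrjagin--Thom map, and the second is given by the zero section. Replace the zero section by $t\sigma$ and let $t\to\infty$. The composition becomes
\[
X^+\longrightarrow R^{-T}=R^{\,iT-T_G}\longrightarrow R^{E-T_G}=R^+\longrightarrow G^{E-T_G}.
\]
The first two arrows form the transfer of $R\to X$, and the Thom class of $E-T_G$ restricts to $1$ on $R^+$.
\end{proof}

\begin{theorem}\label{thU}
In complex cobordism $p_{k/2}(\xi)=M_k\bigl(c_1(\C\xi),c_2(\C\xi),\dots\bigr)$. Hence for all $k$ and all real bundles $\xi$, $\zeta$ over $X$,
\[
p_{k/2}(\xi\oplus\zeta)=M_k(d_1,d_2,\dots),\qquad
d_m=\sum_{i+j=m}N_i\bigl(p(\xi)\bigr)\,N_j\bigl(p(\zeta)\bigr),
\]
where $p=(p_{1/2},p_{2/2},\dots)$.
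\end{theorem}

\begin{proof}
We use the Gysin formula for Grassmann bundles \cite{BE}, \cite{NN}. If $f$ is a series symmetric in the Chern roots of $\bar S$ and in those of $\bar Q$, then
\[
\pi_!f=\sum_{|I|=k}\frac{f\bigl((x_i)_{i\in I};(x_j)_{j\notin I}\bigr)}{\prod_{i\in I,\ j\notin I}F(x_i,\bar x_j)},
\]
where $x_1,\dots,x_n$ are the Chern roots of $\bar V$. Apply this to Lemma~\ref{lef} with $b=c_k(\bar S)$, which restricts to $\chi(\C\xi(k))$. Since $\bar V\cong V$, we obtain the first formula. It gives $c_i(\C\xi)=N_i(p(\xi))$. The second formula now follows from the Whitney formula for Chern classes.
\end{proof}

\section{The Index in Symplectically Oriented Theories}

In this section $h^*$ is a commutative multiplicative theory with a multiplicative transformation $Sp^*\to h^*$. We use the following facts from \cite{CF}. A quaternionic bundle $V$ of rank $n$ has a Thom class $U_V$ and classes $b_i(V)\in h^{4i}(X)$. These satisfy the Whitney formula, and $b_n(V)$ is the Euler class. Put
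\[
B_V(T)=\sum_i(-1)^ib_i(V)\,T^{n-i}.
\]
Then $h^*(HP(V))=h^*(X)[z]/(B_V(z))$, where $z=b_1(\cH)$ and $\cH$ is the tautological quaternionic line bundle. In particular the splitting principle holds, and $h^*(X\times HP^\infty)=h^*(X)[[z]]$.

\begin{definition}
For a real bundle $W$ of dimension $n$ over $X$, define characteristic classes $b_{ij}(W)\in h^{4i-4j}(X)$ and a series $Q_W$ by
\[
b_i(W\otimes\cH)=\sum_{j\ge0}b_{ij}(W)z^j,\qquad
Q_W(z,T)=B_{W\otimes\cH}(T)\in h^*(X)[[z]][T].
\]
\end{definition}

The classes $b_{i0}(W)$ with $i\ge1$ are nilpotent. Hence the polynomial $Q_W(0,z)=z^n+\cdots$ has an inverse in $h^*(X)[z,z^{-1}]$. We write $[z^0]$ for the constant term.

\begin{theorem}\label{thgamma}
For every real bundle $W$,
\[
\gamma(W)=[z^0]\ \frac{Q_W(z,0)}{Q_W(0,z)} .
\]
\end{theorem}

\begin{proof}
We shall compare two Thom classes of $W\otimes\cH$.

Let $V$ be any quaternionic bundle of rank $n$. Taking graphs identifies the complement of $HP(V)$ in $HP(V\oplus\HH^{N+1})$ with the total space of $\Hom_\HH(\cH,V)$ over $X\times HP^N$. The restriction
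\[
h^*\bigl(HP(V\oplus\HH^{N+1})\bigr)\longrightarrow h^*\bigl(HP(V)\bigr)
\]
is onto and kills $B_V(z)$. So $B_V(z)$ comes from a unique class $U'$ on the Thom space of $\Hom_\HH(\cH,V)$. On a fibre $HP^n/HP^{n-1}$ this class is $z^n$. Thus $U'$ is a Thom class, and its Euler class is $B_V(z)$. By uniqueness these classes are compatible as $N$ grows.

For $N=0$ we get a Thom class of $V$, natural in $V$, with Euler class $(-1)^nb_n(V)$. It equals $(-1)^nU_V$. Indeed, $b_n$ is not a zero divisor in $h^*(BSp(n))$, so in the universal case a Thom class is determined by its Euler class.

Now take $V=W\otimes\HH$, so that $B_V(z)=Q_W(0,z)$. The Hermitian metric gives an isomorphism of real bundles
\[
c\colon W\otimes\cH\to\Hom_\HH(\cH,V),\qquad w\otimes v\mapsto w\otimes\langle v,\cdot\,\rangle .
\]
Hence $U_{W\otimes\cH}=u(z)\,c^*U'$ for a unit $u(z)\in h^*(X)[[z]]$. Restriction to the zero section gives
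\[
(-1)^nQ_W(z,0)=u(z)\,Q_W(0,z).
\]
Over the base point of $HP^\infty$ the map $c$ is quaternionic conjugation, that is, the automorphism $(1,-1,-1,-1)$ of $V=4W$. There $c^*U'=(-1)^n\gamma(W)^3U_V$. Therefore $u(0)=(-1)^n\gamma(W)$, which proves the theorem.
\end{proof}

\begin{lemma}\label{res}
Let $W'$, $W''$ be real bundles of dimensions $m$, $n$. Write formally $Q_{W''}(z,T)=\prod_{r=1}^n(T-y_r)$. Then
\[
Q_{W'\otimes W''}(z,T)=\prod_{r=1}^nQ_{W'}(y_r,T).
\]
\end{lemma}

\begin{proof}
By the splitting principle we may assume that $W''\otimes\cH$ is a sum of quaternionic line bundles $\cH_r$, with $b_1(\cH_r)=y_r$. Then $W'\otimes W''\otimes\cH=\bigoplus_rW'\otimes\cH_r$. By naturality $B_{W'\otimes\cH_r}(T)=Q_{W'}(y_r,T)$, and the Whitney formula completes the proof.
\end{proof}

These two formulae can be combined universally. Take indeterminates $b'_{ij}$ with $1\le i\le m$ and $b''_{ij}$ with $1\le i\le n$, where $j\ge0$. Let $J$ be the ideal of $\Z[b'_{ij},b''_{ij}]$ generated by all $b'_{i0}$ and $b''_{i0}$. Put
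\[
Q'(z,T)=T^m+\sum_{i,j}(-1)^ib'_{ij}z^jT^{m-i}.
\]
Express the symmetric series $\prod_{r=1}^nQ'(y_r,T)$ through the elementary symmetric functions of the $y_r$, and replace the $i$-th of these by $\sum_jb''_{ij}z^j$. The result $Q(z,T)$ has coefficients in the $J$-adic completion, and $Q(0,T)\equiv T^{mn}\pmod J$.

\begin{definition}
The integers $g^{m,n}_{\alpha\beta}$ are defined by
\[
[z^0]\ \frac{Q(z,0)}{Q(0,z)}=\sum_{\alpha,\beta}g^{m,n}_{\alpha\beta}\,b'_\alpha b''_\beta ,
\]
where $b'_\alpha$ and $b''_\beta$ run over the monomials in the $b'_{ij}$ and in the $b''_{ij}$.
\end{definition}

Only finitely many terms lie outside any given power of $J$. Theorem~\ref{thgamma} and Lemma~\ref{res} now give the following.

\begin{corollary}\label{cortensor}
For real bundles $W'$, $W''$ of dimensions $m$, $n$,
\[
\gamma(W'\otimes W'')=\sum_{\alpha,\beta}g^{m,n}_{\alpha\beta}\,b_\alpha(W')\,b_\beta(W''),
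\]
and the sum is finite.
\end{corollary}

\section{The Addition Theorem in Self-Conjugate Cobordism}

Suppose now that $h^*$ also receives a multiplicative transformation from $CO^*$. The main example is $h^*=SC^*$. Define characteristic classes of real bundles by
\[
p'_{i,\alpha}(\xi)=\tau_i^*\bigl(\chi(\C\xi(i))\,b_\alpha(\xi(i)^\perp)\bigr),\qquad
p''_{j,\beta}(\zeta)=\tau_j^*\bigl(\chi(\C\zeta(j))\,b_\beta(\zeta(j))\bigr).
\]
For the empty monomial these are the Pontrjagin classes.

\begin{theorem}\label{thSC}
In $SC^*$, and in every theory $h^*$ as above, the formula
\[
p_{k/2}(\xi\oplus\zeta)=\sum_{i+j=k}\ \sum_{\alpha,\beta}g^{\,n-i,\,j}_{\alpha\beta}\ p'_{i,\alpha}(\xi)\,p''_{j,\beta}(\zeta)
\]
holds for all $k$ and all real bundles $\xi$, $\zeta$ over $X$. Here $n=\dim\xi$, $i\le n$, $j\le\dim\zeta$, and the sum is finite.
\end{theorem}

\begin{proof}
Substitute Corollary~\ref{cortensor} into \eqref{loc}. The transfer of a product of bundles satisfies $(\tau_i\times\tau_j)^*(a\times b)=\tau_i^*a\times\tau_j^*b$. This gives the formula for $\xi\times\zeta$, and it remains to restrict to the diagonal.
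\end{proof}

\begin{example}
For a line bundle $L$ put $\ell_L(z)=b_1(L\otimes\cH)=\sum\ell_jz^j$. Then $Q_L(z,T)=T-\ell_L(z)$ and $\gamma(L)=-\sum_{j\ge1}\ell_j\ell_0^{j-1}$. Lemma~\ref{res} says that $\ell_{L_1\otimes L_2}=\ell_{L_1}\circ\ell_{L_2}$. So, with $u=p_{1/2}(L_1)$ and $v=p_{1/2}(L_2)$,
\[
p_{1/2}(L_1\oplus L_2)=v-u\sum_{j\ge1}s_js_0^{j-1},\qquad
\sum_{j\ge0} s_jz^j=\ell_{L_1}\bigl(\ell_{L_2}(z)\bigr).
\]
\end{example}

The only non-zero Pontrjagin class of positive degree of a line bundle is $p_{1/2}$. The next theorem therefore shows that Theorem~\ref{thSC} has to involve other characteristic classes.

\begin{theorem}\label{thSCneg}
In $SC^*$ and in $CO^*$ there is no natural operation $\Phi$ of two arguments, stable or not, such that
\[
p_{1/2}(L_1\oplus L_2)=\Phi\bigl(p_{1/2}(L_1),p_{1/2}(L_2)\bigr)
\]
for all real line bundles $L_1$, $L_2$.
\end{theorem}

\begin{proof}
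Take the tautological line bundles over $RP^2\times RP^2$. The classes $u=p_{1/2}(L_1)$ and $v=p_{1/2}(L_2)$ are induced from $S^2\times S^2$, because $\C L_i$ is trivial over $RP^1$. Hence so is $\Phi(u,v)$. Its component in the cohomology of $RP^2\wedge RP^2$ is then $c\,uv$, where $c$ is a coefficient of degree $-2$. The first Chern number of a self-conjugate surface is zero, so $c$ maps to zero in $\Omega_U$.

On the other hand, $u^2=v^2=2u=2v=0$ in $U^*$. So \eqref{special} and \eqref{gammaU} give
\[
p_{1/2}(L_1\oplus L_2)=u+v+\alpha_{11}uv .
\]
The last term represents the generator of $H^4(RP^2\wedge RP^2;\Omega_U^{-2})=\Z/2$. No differential of the Atiyah--Hirzebruch spectral sequence can hit this group. Hence $\alpha_{11}uv\ne0$, a contradiction.
\end{proof}

\section{Two Relations in the Cobordism of Real Projective Spaces}

Let $P=RP^\infty$. By the cohomology of $P^r$ we mean the inverse limit over the spaces $(RP^N)^r$. Let $L_1,\dots,L_r$ be the tautological line bundles, $x_i=\chi(\C L_i)$ and $t_i=w_1(L_i)$. By \cite{La},
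\[
U^*(P^r)=\Omega_U[[x_1,\dots,x_r]]/\bigl([2](x_1),\dots,[2](x_r)\bigr),
\]
and in each degree the topology of the inverse limit is the $x$-adic one. So the image in $U^*$ of a class $f\in CO^{2d}(P^r)$ is represented by a series $\sum c_Ix^I$ with $c_I\in\Omega_U^{2d-2|I|}$. Classes of odd degree have zero image.

Call a formal group $G$ over a complete linearly topologized ring \emph{small} if the images of the groups $\Omega_U^{-2j}$ under its classifying homomorphism tend to zero. Then
\[
f(G;\theta)=\sum c_I(G)\,\theta^I
\]
converges for all $\theta=(\theta_1,\dots,\theta_r)$. If $[2]_G(\theta_i)=0$ for all $i$, this value does not depend on the representative and is multiplicative in $f$.

We use two small deformations of the additive group:
\begin{align*}
G_\epsilon(x,y)&=x+y+\epsilon(x^2y^2+x^8y^8)&&\text{over }\F_2[\epsilon]/(\epsilon^2),\\
G_\mu(x,y)&=\psi\bigl(\psi^{-1}(x)+\psi^{-1}(y)\bigr),\quad\psi(y)=y+\mu y^{10},&&\text{over }\F_2[\mu]/(\mu^3).
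\end{align*}
Their $2$-series are $\epsilon(y^4+y^{16})$ and $0$. Fix a representative of $f$, and define polynomials $f^0$, $f^\epsilon$, $f^\mu$ over $\F_2$ by
\[
f(G_\epsilon;x)=f^0(x)+\epsilon f^\epsilon(x),\qquad
f(G_\mu;x)=f^0(x)+\mu(\cdots)+\mu^2f^\mu(x).
\]
For reasons of degree, $f^0$ is a form of degree $d$ and $f^\mu$ is a form of degree $d+18$. The polynomial $f^\epsilon$ is a sum of forms of degrees $d+3$ and $d+15$.

\begin{lemma}\label{lemA}
If $f\in CO^{2d}(P^r)$ and $\theta\in\F_4^r$, then $f^\epsilon(\theta)=f^\mu(\theta)$.
\end{lemma}

\begin{proof}
For a series $g(y)=y+\cdots$ write $G^g(x,y)=g\bigl(G(g^{-1}(x),g^{-1}(y))\bigr)$.

\emph{Step 1. An invariance property.} Put
\[
\kappa(y)=(1+q_1y)(1+q_2y),\qquad g_\kappa(y)=y\,\kappa(y)/\kappa(\bar y).
\]
There is a stable multiplicative operation $U^*\to U^*[[q_1,q_2]]$ which multiplies the Thom class of a bundle $V$ with Chern roots $y_i$ by $\prod\kappa(y_i)/\kappa(\bar y_i)$ (see \cite{Qu}). It takes $F$ to $F^{g_\kappa}$. It takes $x_i$ to $g_\kappa(x_i)$, which equals $x_i$ because $\bar x_i=x_i$. When $V\cong\bar V$ the multiplier is $1$, so the operation fixes all classes that come from $CO^*$. Thus, for a small group $G$ and $2$-torsion points $\theta_i$,
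\begin{equation}\label{inv}
f(G^{g_\kappa};\theta)=f(G;\theta),
\end{equation}
where $\bar y$ now denotes the inverse in $G$.

\emph{Step 2. The choice of $G$.} Let $\cO=\Z_2[\omega]$, where $\omega^2+\omega+1=0$. Take the Lubin--Tate group over $\cO$ with $2$-series $2y-y^4$ \cite{LT}. Since $\omega y$ is an automorphism, all its terms have degree of the form $3m+1$. Its term of degree $4$ is $-\frac1{14}\bigl((x+y)^4-x^4-y^4\bigr)$. Multiply the terms of degree $3m+1$ by $2^m$. We obtain a small group $G$ over $\cO$ with
\[
[2]_G(y)=2\alpha(y),\qquad \alpha(y)=y-y^4,\qquad G(x,y)\equiv x+y+2x^2y^2\pmod4 .
\]
The $2$-torsion points $0,1,\omega,\omega^2$ reduce to the elements of $\F_4$. Lift $\theta$ to such points.

Let $Z(y)=\sum_{j\ge1}Z_jy^j$ have indeterminate coefficients, and put $g_Z=y+\alpha(y)Z(y)$. Topologize $\cO[[Z_1,Z_2,\dots]]$ by giving $Z_j$ order $j$ and the number $2$ order $3$. The coefficients of degree $j+1$ in $G$ and in $g_Z$ have order at least $j/4$. So the same holds for $G^{g_Z}$. The coefficients of $F$ generate $\Omega_U$, hence $G^{g_Z}$ is small. We may therefore write
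\[
f(G^{g_Z};\theta)=f(G;\theta)+\Psi_1(Z)+\Psi_2(Z)+\cdots,
\]
where $\Psi_m$ is homogeneous of degree $m$ in the $Z_j$, with coefficients in $\cO$.

\emph{Step 3. A relation between $\Psi_1$ and $\Psi_2$.} We have $[2]_G(y)=G(y,y)-G(y,\bar y)$, and $G$ is additive modulo $2$. Hence $y-\bar y=2\alpha(y)\upsilon(y)$ with $\upsilon\equiv1\pmod 2$. It follows that $g_\kappa=g_{2Z^\kappa}$, where
\[
Z^\kappa=y\,\upsilon(y)\,\frac{\kappa(y)-\kappa(\bar y)}{(y-\bar y)\,\kappa(\bar y)}
\equiv\frac{y\kappa'(y)}{\kappa(y)}\equiv\sum_{j\ge1}(q_1^j+q_2^j)\,y^j\pmod2 .
\]
If $q_1,q_2$ are given order $1$, the $j$-th coefficient of $Z^\kappa$ has order at least $j$. So the substitution $Z=2Z^\kappa$ is continuous, and \eqref{inv} gives
\[
2\Psi_1(Z^\kappa)+4\Psi_2(Z^\kappa)\equiv0\pmod8 .
\]
Reducing modulo $4$, we see that all coefficients of $\Psi_1$ are even. Write
\[
\Psi_1=2\sum_jl_jZ_j,\qquad\Psi_2=\sum_{i\le j}m_{ij}Z_iZ_j .
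\]
Then
\[
\sum_jl_j(q_1^j+q_2^j)+\sum_{i\le j}m_{ij}(q_1^i+q_2^i)(q_1^j+q_2^j)\equiv0\pmod2 .
\]
The coefficient of $q_1^iq_2^j$ shows that $m_{ij}\equiv0$ for $i<j$. The coefficient of $q_1^j$ then shows that $l_j\equiv0$ for odd $j$, and that $l_{2j}\equiv m_{jj}$. Put
\[
Z'=y^3+y^6+y^9+y^{12},\qquad Z''=y^3+y^6 .
\]
We obtain
\begin{equation}\label{tie}
\tfrac12\Psi_1(Z')\equiv l_6+l_{12}\equiv m_{33}+m_{66}\equiv\Psi_2(Z'')\pmod2 .
\end{equation}

\emph{Step 4. The two sides of \eqref{tie}.} Put $A(y)=\alpha Z'=y^4-y^{16}$. Over $\cO[t]/(t^2)$ the group $G^{y+tA}$ equals $G+t\,\delta G$, where
\[
\delta G=A(G(x,y))-A(x)\,\partial_xG-A(y)\,\partial_yG .
\]
Modulo $4$ we have $\partial_xG\equiv\partial_yG\equiv1$ and $A(G(x,y))\equiv A(x+y)$. Hence
\[
\delta G\equiv2(x^2y^2+x^8y^8)\pmod4 .
\]
The classifying homomorphism of $G+t\,\delta G$ is $c\mapsto c(G)+t\,Dc$ for a derivation $D$, and $\Psi_1(Z')=\sum Dc_I\,\theta^I$. The derivation $D$ is even on the coefficients of $F$, and so on all of $\Omega_U$. Modulo $2$, the derivation $D/2$ is the one which classifies $G_\epsilon$. So the left side of \eqref{tie} is $f^\epsilon(\theta)$.

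Next, $\alpha Z''=y^4-y^{10}$. Modulo $(2,\mu^3)$ the group $G$ is additive, and
\[
g_{\mu Z''}=y+\mu y^4+\mu y^{10}=\psi(y+\mu y^4).
\]
Since $y+\mu y^4$ is an automorphism of the additive group, $G^{g_{\mu Z''}}$ reduces to $G_\mu$. So the right side of \eqref{tie} is $f^\mu(\theta)$.
\end{proof}

The second relation concerns mod $2$ characteristic classes. Let $\Lambda$ be a commutative $\F_2$-algebra, and let $\phi(s)=s^2+\beta_1s^3+\cdots$ be a polynomial over $\Lambda$. There is a stable multiplicative transformation
\[
\Theta_\phi\colon CO^*(X)\to H^*(X;\Lambda),
\]
which does not preserve the grading. It takes the Thom class of $\C\xi$ to the mod $2$ Thom class multiplied by $\prod\phi(s_i)/s_i^2$, where the $s_i$ are the Stiefel--Whitney roots of $\xi$. For $f\in CO^*(P^r)$ write $\Theta_\phi(f)=f[\phi](t_1,\dots,t_r)$. We need two properties of these series.

First, let $\lambda(s)=s+\sum\lambda_is^{2^i}$ be an additive polynomial over $\Lambda$. By \cite{Mi} there is a stable multiplicative operation on $H^*(\,\cdot\,;\Lambda)$ which sends a one-dimensional class $s$ to $\lambda(s)$. Its composition with $\Theta_\phi$ is $\Theta_{\phi\circ\lambda}$. Indeed, the cohomology of $T(\C\xi_n)$ embeds in that of $P^n$, and there both transformations take the Thom class to $\prod\phi(\lambda(t_i))$. Hence
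\begin{equation}\label{steen}
f[\phi]\bigl(\lambda(t_1),\dots,\lambda(t_r)\bigr)=f[\phi\circ\lambda](t_1,\dots,t_r).
\end{equation}

Second, the Chern roots of $\C\xi$ reduce to the $s_i^2$. So for $\phi(s)=\psi(s^2)=s^2+\mu s^{20}$ the transformation $\Theta_\phi$ factors through $U^*$, and modulo $\mu^3$
\begin{equation}\label{even}
f[s^2+\mu s^{20}](t_1,\dots,t_r)=f\bigl(G_\mu;\psi(t_1^2),\dots,\psi(t_r^2)\bigr).
\end{equation}

\begin{lemma}\label{lemB}
Let $g=\sum_ia_i\times b_i\in CO^{2k}(P^r\times P^{r'})$ be a finite sum of products of homogeneous classes. Suppose that, for some $N\ge2k+36$, all the classes $\Theta_\phi(g)$ vanish on $(RP^N)^{r+r'}$. Then
\[
\sum_ia_i^\mu(x)\,b_i^0(x')=0,\qquad\sum_ia_i^0(x)\,b_i^\mu(x')=0 .
\]
\end{lemma}

\begin{proof}
Take $\Lambda=\F_2[\beta,\rho,\sigma]/(\rho^2,\ \sigma^2+\beta\rho)$ and
\[
\phi(s)=s^2+\beta s^{13},\qquad\lambda(s)=s+\rho s^4+\sigma s^8 .
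\]
Then $\lambda^2=s^2+\beta\rho s^{16}$ and $\lambda^4=s^4$. Therefore
\[
\phi\circ\lambda=\lambda^2+\beta s^{12}\lambda=\phi+\mu s^{20},\qquad\text{where }\mu=\beta\sigma .
\]
The ring $\Lambda$ is free over $\F_2[\beta]$ on $1,\sigma,\rho,\rho\sigma$. We have $\mu^2=\beta^3\rho$, $\mu^3=\beta^4\rho\sigma$ and $\mu^4=0$. So $\beta$ and $\mu$ generate a subring isomorphic to $\F_2[\beta,\mu]/(\mu^4)$.

By hypothesis, $\sum_ia_i[\phi](t)\,b_i[\phi](t')$ has no terms of degree $\le N$ in $t,t'$. Substitute $\lambda(t_j)$ for each variable $t_j$ of the first group only. By \eqref{steen}, the series
\[
\sum_ia_i[s^2+\beta s^{13}+\mu s^{20}](t)\ b_i[s^2+\beta s^{13}](t')
\]
also has no terms of degree $\le N$. This is a statement over the subring $\F_2[\beta,\mu]/(\mu^4)$, so we may put $\beta=0$.

Now apply \eqref{even} and make the change of variables $x_j=\psi(t_j^2)$, $x'_j=(t'_j)^2$. We find that $\sum_ia_i(G_\mu;x)\,b_i^0(x')$ has no terms of degree $\le k+18$. Its coefficient of $\mu^2$ is a form of degree $k+18$, and hence vanishes. This is the first relation. The second follows by interchanging the factors.
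\end{proof}

\section{The Addition Problem in the Universal Theory}

\begin{theorem}\label{thCO}
Let $k\ge1$. Consider the bundle $\xi=L_1\oplus(k-1)L_2$ over $RP^N\times RP^N$ and the bundle $\zeta=L_3$ over $RP^N$. For all sufficiently large $N$ the class $p_{k/2}(\xi\times\zeta)$ is not decomposable in $CO^*$. In particular, no formula in $CO^*$ expresses $p_{k/2}(\xi\oplus\zeta)$ through characteristic classes of the summands.
\end{theorem}

\begin{proof}
Suppose that the class is decomposable for arbitrarily large $N$. By \eqref{special}, the same is true of the restrictions of
\[
f=\bigl(\gamma(\xi\otimes\zeta)-1\bigr)\,x_1x_2^{k-1}\in CO^{2k}(P^2\times P).
\]

We first pass to classes defined on $P^2$ and $P$. For even $N$ the reduced groups $\widetilde{CO}{}^j\bigl((RP^N)^r\bigr)$ are finite. So for each $j$ the inverse system of the groups $CO^j\bigl((RP^N)^r\bigr)$ satisfies the Mittag-Leffler condition. Moreover, $CO^j$ vanishes on complexes of dimension less than $j$. Hence, for fixed $N$, only finitely many pairs of degrees contribute to products of total degree $2k$ on $(RP^N)^3$. Restricting a decomposition from a much larger skeleton, we find for every $N$ a finite sum
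\[
g=\sum_ia_i\times b_i,\qquad a_i\in CO^*(P^2),\quad b_i\in CO^*(P),
\]
with homogeneous factors, which agrees with $f$ on $(RP^N)^3$. Fix $N\ge2k+36$ so large that the image of $f-g$ in $U^*(P^3)$ is represented by a series with no terms of degree $\le k+15$.

In the ring $\F_4[w]/(w^4)$ put
\[
v=1+w,\qquad\theta=(1,\omega,v),
\]
where $\omega$ generates $\F_4$. We have $v^4=1$, so the coordinates of $\theta$ are $2$-torsion points of $G_\epsilon$. By the choice of $N$, $f^\epsilon(\theta)=g^\epsilon(\theta)$. We compute both sides.

The class $\gamma$ is a unit of stable cohomotopy, so $\Theta_\phi(\gamma)=1$ and $\Theta_\phi(f)=0$ for every $\phi$. Thus Lemma~\ref{lemB} applies to $g$. By Lemma~\ref{lemA},
\[
a_i^\epsilon(1,\omega)=a_i^\mu(1,\omega).
\]
For $b\in CO^{2d}(P)$ write $b^\epsilon=cx^{d+3}+c'x^{d+15}$ and $b^\mu=c''x^{d+18}$. Lemma~\ref{lemA} at the point $1$ gives $c+c'=c''$. Since $v^4=1$, it follows that $b^\epsilon(v)=v\,b^\mu(v)$. Therefore
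\begin{align*}
g^\epsilon(\theta)&=\sum_ia_i^\epsilon(1,\omega)\,b_i^0(v)+\sum_ia_i^0(1,\omega)\,b_i^\epsilon(v)\\
&=\sum_ia_i^\mu(1,\omega)\,b_i^0(v)+v\sum_ia_i^0(1,\omega)\,b_i^\mu(v)=0
\end{align*}
by Lemma~\ref{lemB}.

On the other hand, by \eqref{gammaU} the image of $f$ in $U^*$ is
\[
\Bigl(\bigl(1-a(F(x_1,x_3))\bigr)\bigl(1-a(F(x_2,x_3))\bigr)^{k-1}-1\Bigr)\,x_1x_2^{k-1}.
\]
For the group $G_\epsilon$ we have $a(y)=\epsilon y^3(1+y^{12})$. At the point $\theta$, modulo $\epsilon$, the two arguments of $a$ are $w$ and $\omega^2+w$. Now $a(w)=\epsilon w^3$. Also $a(\omega^2+w)=0$, because $(\omega^2+w)^{12}=1$. Hence
\[
f^\epsilon(\theta)=\omega^{k-1}w^3\ne0,
\]
a contradiction.
\end{proof}

\begin{corollary}
There is no multiplicative transformation $Sp^*\to CO^*$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thSC} would hold for $h^*=CO^*$, contrary to Theorem~\ref{thCO}.
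\end{proof}

One form of the addition theorem does survive in the universal theory. It extends the addition on the image of $p_{1/2}$, obtained for $U^*$ in \cite[Theorem~6.8]{BF}, to $CO^*$ and to all $k$.

\begin{theorem}\label{thdet}
Suppose that $p_{j/2}(\xi)=p_{j/2}(\xi')$ and $p_{j/2}(\zeta)=p_{j/2}(\zeta')$ in $CO^*(X)$ for all $j\le k$. Then
\[
p_{k/2}(\xi\oplus\zeta)=p_{k/2}(\xi'\oplus\zeta').
\]
Thus the Whitney sum induces a commutative and associative addition on the set of values of the total Pontrjagin class.
\end{theorem}

\begin{proof}
Let $W$ be a real bundle over a finite complex $Y$, and let $U_n$ be the Thom class of $\C\xi_n$. The classes
\[
\gamma(\xi_n\otimes W)\,\gamma(W)^n\,U_n\in\widetilde{CO}{}^{2n}\bigl(T(\C\xi_n)\wedge Y^+\bigr)
\]
are compatible as $n$ grows, because $\gamma(W)^2=1$. They define a stable transformation $S_W\colon CO^*(X)\to CO^*(X\times Y)$. Being stable, it commutes with transfers. For a bundle $\eta$ of dimension $j$,
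\[
S_W\,\chi(\C\eta)=\gamma(\eta\otimes W)\,\gamma(W)^j\,\chi(\C\eta).
\]
Apply \eqref{loc} with the summands interchanged, and put $W_i=\zeta(i)^\perp$. We obtain
\[
p_{k/2}(\xi\times\zeta)=\sum_{i+j=k}(1\times\tau_i)^*\Bigl(\chi(\C\zeta(i))\,\gamma(W_i)^j\,S_{W_i}\,p_{j/2}(\xi)\Bigr).
\]
The right side depends on $\xi$ only through the classes $p_{j/2}(\xi)$ with $j\le k$. So $\xi$ may be replaced by $\xi'$. By symmetry, $\zeta$ may then be replaced by $\zeta'$.
\end{proof}

This addition is defined only on the values of the Pontrjagin classes. By Theorem~\ref{thSCneg} it does not extend to a natural operation on all cohomology classes.

\end{document}
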